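\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbs}{\mathbb{S}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\di}{\mathrm{d}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Scalar curvature and Ricci pinching]{Scalar curvature and Ricci pinching:\\ extremality problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goette and Semmelmann asked whether every closed Riemannian manifold
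with $0<2\Ric_g<k_g\,g$ is area-extremal, where $k_g$ is the scalar
curvature. We show that the answer is negative in every dimension
$m\ge4$. Our examples are simply connected and their Ricci curvature is
pinched arbitrarily close to $1$, yet they admit larger metrics whose
scalar curvature is as large as we please. The larger metrics come from
a Poincar\'e-type inequality, and a long neck estimate shows that the
gain in scalar curvature has the optimal order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Extremality problem}
A lower bound on the scalar curvature limits the size of a Riemannian
manifold. The model result is Llarull's theorem \cite{ll98}: the round
metric on a sphere cannot be enlarged unless its scalar curvature drops
somewhere.

Let $k_g$ denote the scalar curvature of $g$. A metric $g$ on a closed
manifold is \emph{length-extremal} if $g'\ge g$ and $k_{g'}\ge k_g$
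together imply $k_{g'}=k_g$. It is \emph{area-extremal} if the same
conclusion holds when $g'\ge g$ is required only on $2$-vectors. Every
area-extremal metric is length-extremal. Gromov
\cite[\S4, Problem~C]{g17} asks for verifiable criteria for these
properties.

In the introduction of \cite{gs02}, Goette and Semmelmann show that a
metric with $\Ric_g>0$ and $2\Ric_g<k_g\,g$ is area-extremal among the
metrics in some $C^2$-neighborhood. They then pose the global question.

\begin{prob}[Goette--Semmelmann \cite{gs02}]\label{prob}
Let $g$ be a metric on a closed manifold with $\Ric_g>0$ and
$2\Ric_g<k_g\,g$. Is $g$ area-extremal?
\end{prob}

The answer is affirmative for K\"ahler metrics \cite{gs01}, and for
metrics with nonnegative curvature operator when the Euler
characteristic is nonzero \cite{gs02}. Goette \cite{go11} treats
normal homogeneous spaces of equal rank, and records that the general
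Ricci positive case is far from reach. More recently, Lockman and
Zeidler \cite{lz26} and Frenck, Schick and Sch\"onlinner \cite{fss26}
proved scalar curvature rigidity for products involving convex
hypersurfaces. All these results point toward a positive answer, and we
know of no earlier counterexample.

For a metric $g$ on a closed manifold $M$, define
\begin{equation}
  \Sigma(g)=\sup\Big\{\min_M k_{g'}: g'\text{ is a smooth metric and }g'\ge g\Big\}.
\end{equation}
If $g$ is length-extremal, then $\Sigma(g)\le\max_Mk_g$. Our main
theorem shows that $\Sigma(g)$ admits no upper bound in terms of the
dimension and the Ricci curvature.

\begin{thm}\label{main}
Let $m\ge4$ and $0<\varepsilon<1$. There exist constants
$c=c(m,\varepsilon)>0$, $C=C(m)$ and $N_0=N_0(m,\varepsilon)$ with the
following property. For every $N\ge N_0$, the connected sum of $N-1$
copies of $\bbs^2\times\bbs^{m-2}$ carries a smooth metric $g$ such that
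\begin{enumerate}[label=\textup{(\roman*)}]
  \item $(1-\varepsilon)\,g\le\Ric_g\le(1+\varepsilon)\,g$;
  \item $c\,N^{2/(m-1)}\le\Sigma(g)\le C\,N^{2/(m-1)}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Problem \ref{prob} has a negative answer in every dimension $m\ge4$.
More precisely, for every $\Lambda\ge1$ there exist a closed, simply
connected $m$-manifold $M$ and metrics $g,g'$ on $M$ such that
\begin{equation}
  0<2\Ric_g<k_g\,g,\qquad g'\ge\Lambda g,\qquad
  \min_Mk_{g'}>\Lambda\max_Mk_g.
\end{equation}
\end{cor}

\begin{rem}
(1) The metrics in Corollary \ref{cor} are not even length-extremal.
The manifolds are spin, and the comparison map is the identity. So the
failure has nothing to do with the spin condition.

(2) By Theorem \ref{main}\,(i), Problem \ref{prob} cannot be repaired
by replacing its hypotheses with a stronger pinching condition on the
Ricci tensor, as long as the pinching constant is less than $1$.

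(3) We leave two cases open: dimension three, where the hypotheses of
Problem \ref{prob} amount to positive sectional curvature, and metrics
that are exactly Einstein.
\end{rem}

\subsection{Large metrics from a Poincar\'e-type inequality}
The idea behind the lower bound in Theorem \ref{main} has a parallel in the
work of Chen and Su \cite{cs26} on foliations. They observe that a
scalar curvature inequality only needs to be strict on a set that every
point can reach along a controlled family of curves. Integration along
these curves gives a Poincar\'e-type inequality
\cite[Prop.~2.2 and 2.4]{cs26}, and hence a spectral gap that persists
while the metric degenerates. They use the gap to exclude harmonic
spinors. We use a similar gap to build a metric: strict positivity on a fine net
is spread over the whole manifold, and the result is large scalar
curvature.

Throughout, $n=m-1\ge3$. Let $\gamma$ and $g_S$ be the unit round
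metrics on $\bbs^n$ and $\bbs^{n-1}$, and let
$\theta\in\bbs^1=\bbr/2\pi\bbz$. Let $B(x,t)$ denote an open ball of
$(\bbs^n,\gamma)$. For $A\ge2$ and $0<\sigma\le1/A$, we call
$X=\{x_1,\dots,x_N\}\subset\bbs^n$ a \emph{$(\sigma,A)$-net} if the
balls $B(x_i,2\sigma)$ are pairwise disjoint and the balls
$B(x_i,A\sigma)$ cover $\bbs^n$. Define
\begin{equation}
  Y=\bbs^n\setminus\bigcup_iB(x_i,\sigma/2),\qquad
  s=\dist_\gamma(\cdot,\partial Y).
\end{equation}
Let $M_X$ be the closed $m$-manifold obtained from $Y\times\bbs^1$ by
collapsing each circle over $\partial Y$ to a point, with $(s,\theta)$
as polar coordinates normal to $\{s=0\}$. Then
$M_X\cong\partial(Y\times D^2)$. Since $Y$ is a boundary connected sum
of $N-1$ copies of $\bbs^{n-1}\times[0,1]$, we have
\begin{equation}\label{diffeo}
  M_X\cong\#_{N-1}\big(\bbs^2\times\bbs^{m-2}\big).
\end{equation}
On the dense open subset $\{s>0\}$, define the continuous metric
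\begin{equation}
  g_X=\gamma+\min\{s,\sigma\}^2\,\di\theta^2.
\end{equation}
Inequalities involving $g_X$ are understood on this subset.

\begin{thm}\label{large}
There exists $c=c(n,A)>0$ such that, for every $(\sigma,A)$-net $X$,
the manifold $M_X$ carries a smooth metric $g'$ with
\begin{equation}
  g'\ge g_X\qquad\text{and}\qquad k_{g'}\ge c\,\sigma^{-2}.
\end{equation}
\end{thm}

\subsection{Almost Einstein metrics}
The second ingredient is an almost Einstein metric on $M_X$ that is
dominated by $g_X$.

\begin{thm}\label{einstein}
For every $\varepsilon>0$ there exist $A$ and $N_0$ such that, for
every $N\ge N_0$, there are a $(\sigma,A)$-net $X$ with $N$ points and a
smooth metric $g$ on $M_X$ satisfying
\begin{equation}
  -\varepsilon g\le\Ric_g-(n-2)\,g\le\varepsilon g
  \qquad\text{and}\qquad g\le100\,g_X.
\end{equation}
\end{thm}

Metrics of positive Ricci curvature on the manifolds \eqref{diffeo} go
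back to Sha and Yang \cite{sy91} and Anderson \cite{an90}. Gluing in
Riemannian Schwarzschild metrics along short circles, with two-sided
control of the Ricci curvature, is an idea of Anderson \cite{an92}. To
obtain pinching close to $1$, we insert the handles at a critical
density and place them at a minimizer of the Green energy. The picture
is that of the Einstein static universe with its dust replaced by small
black holes in equilibrium; compare \cite{es45,lw57}.

The paper is arranged as follows. Section \ref{s2} contains the
Poincar\'e-type inequality and the proof of Theorem \ref{large}. In
Section \ref{s3} we prove Theorem \ref{einstein}. Section \ref{s4}
combines the two results, and obtains the upper bound in Theorem
\ref{main} from the long neck estimate.

\section{Poincar\'e-type Inequality and Large Metrics}\label{s2}

In this section $X$ is a $(\sigma,A)$-net. Unless stated otherwise,
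$c,C,C_0,C_1$ denote positive constants depending only on $n$ and $A$.
We use the convention $\Delta=\operatorname{div}\nabla$.

\subsection{Poincar\'e Inequality on a Net}
Set $\mathcal U=\bigcup_iB(x_i,\sigma/4)$. We prove the next inequality
by the flow argument of \cite[Prop.~2.2]{cs26}, keeping track of the
scale. In the present setting it is a form of the classical estimate for
perforated domains \cite{rt75}.

\begin{prop}\label{poincare}
For every Lipschitz function $u$ on $\bbs^n$,
\begin{equation}\label{eq:poincare}
  \int_{\bbs^n}\frac{u^2}{\sigma^2}\le
  C_1\bigg\{\int_{\bbs^n}|\nabla u|^2+\int_{\mathcal U}\frac{u^2}{\sigma^2}\bigg\}.
\end{equation}
\end{prop}

\begin{proof}
By approximation we may assume that $u$ is smooth. For
$z\in B(x_i,A\sigma)$ and $t\in[0,1]$, define
\[
  T_t(z)=\exp_{x_i}\Big(\big(1-t+\tfrac{t}{4A}\big)\exp_{x_i}^{-1}z\Big).
\]
The curve $t\mapsto T_t(z)$ has speed at most $A\sigma$ and ends in
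$B(x_i,\sigma/4)$. Hence
\[
  u(z)^2\le2u(T_1z)^2+2A^2\sigma^2\int_0^1|\nabla u|^2(T_tz)\,\di t.
\]
Each $T_t$ embeds $B(x_i,A\sigma)$ in itself. Its Jacobian is at least
$(4A)^{-n}$, because the sine is concave on $[0,1]$. Integration over
$z$ gives
\[
  \int_{B(x_i,A\sigma)}u^2\le2(4A)^n\bigg\{\int_{B(x_i,\sigma/4)}u^2
  +A^2\sigma^2\int_{B(x_i,A\sigma)}|\nabla u|^2\bigg\}.
\]
The balls $B(x_i,A\sigma)$ cover $\bbs^n$. They have multiplicity at
most $C$, since the balls $B(x_i,2\sigma)$ are disjoint. Summing over
$i$ proves \eqref{eq:poincare}.
\end{proof}

We convert this spectral gap into a pointwise statement.

\begin{prop}\label{super}
There exists $w\in C^\infty(\bbs^n)$ such that
\begin{equation}
  1\le w\le C_0\qquad\text{and}\qquad-\Delta w=\sigma^{-2}\ \text{ on }Y.
\end{equation}
\end{prop}

\begin{proof}
Take a smooth function $W\colon\bbs^n\to[0,\sigma^{-2}]$ that equals
$\sigma^{-2}$ on $\mathcal U$ and vanishes on $Y$. By
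\eqref{eq:poincare}, we have $-\Delta+W\ge C_1^{-1}\sigma^{-2}$. So
there is a smooth solution of
\begin{equation}\label{eq:w}
  (-\Delta+W)\,w=\sigma^{-2}.
\end{equation}
At a minimum point of $w$ we have $Ww\ge\sigma^{-2}$. Thus $w\ge1$.

For the upper bound we use an exponential weight, as in Agmon's method.
Fix $y\in\bbs^n$ and set $\eta=\exp(-b\dist(y,\cdot)/\sigma)$ with
$b^2=(2C_1)^{-1}$. Multiplying \eqref{eq:w} by $\eta^2w$ and
integrating, we get
\[
  \int|\nabla(\eta w)|^2+W(\eta w)^2
  =\sigma^{-2}\int\eta^2w+\int|\nabla\eta|^2w^2.
\]
The left side is at least $C_1^{-1}\sigma^{-2}\|\eta w\|_{L^2}^2$, and
the last integral is at most half of that. Therefore
\[
  \|\eta w\|_{L^2}\le2C_1\|\eta\|_{L^2}\le C\sigma^{n/2}.
\]
Since $-\Delta w\le\sigma^{-2}$, the local maximum principle
\cite[Thm.~8.17]{gt} gives
\[
  w(y)\le C\big(\sigma^{-n/2}\|w\|_{L^2(B(y,\sigma))}+1\big)\le C_0.\qedhere
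\]
\end{proof}

\subsection{Proof of Theorem \ref{large}}
We look for a metric of the form $\hat g+\beta^2\di\theta^2$, where
$\hat g$ is a metric on $Y$. Its scalar curvature is
\begin{equation}\label{warp}
  k_{\hat g}-2\,\frac{\Delta_{\hat g}\beta}{\beta}.
\end{equation}
Warping a circle by a positive supersolution is a device familiar from
\cite{gl83}. The work lies in closing up the circles over $\partial Y$
without losing the estimate.

Fix a smooth nondecreasing function $\zeta\colon\bbr\to[0,1]$ with
$\zeta=0$ on $(-\infty,\frac14]$ and $\zeta=1$ on $[1,\infty)$. Let
$K\ge1$ be a constant to be chosen in terms of $n$, and set
\begin{equation}
  \kappa=\frac1{16KC_0},\qquad\delta=\kappa\sigma,\qquad\tau=K\kappa^2\sigma.
\end{equation}
Then $\tau\le\delta\le\sigma$ and $\sigma\tau=K\delta^2$.

\medskip
\textbf{Step 1:} We first work on the collars $\{0\le s\le\sigma\}$,
which are disjoint. In this step, $C$ depends only on $n$. On a collar,
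$\gamma=\di s^2+\sin^2(\frac\sigma2+s)\,g_S$. Define $f$ by
\[
  f'(s)=\zeta(s/\tau)\cos(\tfrac\sigma2+s),\qquad
  f(s)=\sin(\tfrac\sigma2+s)\quad\text{for }s\ge\tau.
\]
Then $f$ is constant near $0$, and
\begin{equation}\label{fest}
  f\ge\sin(\tfrac\sigma2+s)\ge\frac\sigma4,\qquad
  0\le f'\le\min\Big\{1,\frac{Cs}{\tau}\Big\},\qquad|f''|\le\frac C\tau.
\end{equation}
Let $\hat g=\di s^2+f^2g_S$ on the collars and $\hat g=\gamma$
elsewhere. Thus $\hat g\ge\gamma$, with equality for $s\ge\tau$. By
\eqref{fest},
\begin{equation}\label{khat}
  k_{\hat g}=-2(n-1)\frac{f''}{f}+(n-1)(n-2)\frac{1-f'^2}{f^2}
  \ge-\frac{C}{K\delta^2}.
\end{equation}

Put $\beta_0=\delta\tanh(s/\delta)$. Since
$\beta_0\ge\frac12\min\{s,\delta\}$ and $\tau\le\delta$, we have
$f'/\beta_0\le C/\tau$. It follows that
\begin{equation}\label{b0}
  -\frac{\Delta_{\hat g}\beta_0}{\beta_0}
  =\sech^2\!\Big(\frac s\delta\Big)
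   \bigg\{\frac2{\delta^2}-(n-1)\frac{f'}{f\beta_0}\bigg\}
  \ge\frac{2-C/K}{\delta^2}\,\sech^2\!\Big(\frac s\delta\Big).
\end{equation}
Now fix $K=K(n)$ so large that $C/K\le\sech^2(1)$ for the constants $C$
in \eqref{khat} and \eqref{b0}. Then
\begin{equation}\label{collar}
  -\Delta_{\hat g}\beta_0\ge\frac{\sech^2(1/\kappa)}{\delta^2}\,\beta_0
  \quad(0\le s\le\sigma),\qquad
  k_{\hat g}-2\frac{\Delta_{\hat g}\beta_0}{\beta_0}\ge\frac{\sech^2(1)}{\delta^2}
  \quad(0<s\le\tau).
\end{equation}

\medskip
\textbf{Step 2:} Put $\beta_1=\delta w/(4C_0)$, with $w$ from
Proposition \ref{super}. Then
\begin{equation}\label{b1}
  \frac{\delta}{4C_0}\le\beta_1\le\frac\delta4,\qquad
  -\Delta_\gamma\beta_1\ge\frac{\beta_1}{C_0\sigma^2}\quad\text{on }Y.
\end{equation}
Take a smooth, concave, nondecreasing function $\vartheta$ with
$\vartheta(t)=t$ for $t\le\frac12$ and $\vartheta(t)=1$ for $t\ge2$.
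The function $\Theta(x,y)=y\,\vartheta(x/y)$ is concave, homogeneous of
degree one, and nondecreasing in both variables. It also satisfies
$\Theta(x,y)\ge\frac12\min\{x,y\}$. Define
$\beta=\Theta(\beta_0,\beta_1)$ on the collars, and $\beta=\beta_1$
elsewhere.

For $\frac\sigma2\le s\le\sigma$ we have
$\beta_0\ge\delta/2\ge2\beta_1$. So $\beta=\beta_1$ there, and $\beta$
is smooth on $Y$. For $s\le2\tau$ we have
$\beta_0\le2\tau=\delta/(8C_0)\le\beta_1/2$, and so $\beta=\beta_0$.
Since $\beta_0$ is odd in $s$ with $\beta_0'(0)=1$, and $f$ is constant
near $0$, the metric
\[
  g_1=\hat g+\beta^2\di\theta^2
\]
is smooth on $M_X$.

On $\{s\le\tau\}$, \eqref{warp} and \eqref{collar} give
$k_{g_1}\ge c\sigma^{-2}$. On $\{s\ge\tau\}$ we have $\hat g=\gamma$.
By concavity, \eqref{collar}, \eqref{b1} and Euler's identity,
\[
  -\Delta\beta\ge-\Theta_x\,\Delta\beta_0-\Theta_y\,\Delta\beta_1
  \ge\frac c{\sigma^2}\big(\Theta_x\beta_0+\Theta_y\beta_1\big)
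  =\frac{c}{\sigma^2}\,\beta
\]
on $\{\tau\le s\le\sigma\}$. Outside the collars the same bound is
\eqref{b1}. Hence $k_{g_1}\ge c\sigma^{-2}$ on all of $M_X$.

Finally, $\beta\ge c\min\{s,\sigma\}$ and $\hat g\ge\gamma$. So
$g_1\ge c\,g_X$, and we may take $g'$ to be a constant multiple of
$g_1$.\qed

\section{Almost Einstein Metrics}\label{s3}

Set $\lambda=n-2$. Let $|B_r|$ and $|\partial B_r|$ denote the volume
and the boundary area of a ball of radius $r$ in $\bbs^n$. For a large
integer $N$, define $\rho$ and $\mu$ by
\begin{equation}\label{rhomu}
  |B_\rho|=\frac{|\bbs^n|}{N},\qquad\mu=\lambda|B_\rho|.
\end{equation}
Thus $\rho$ is comparable to $N^{-1/n}$, and $\mu$ to $\rho^n$. In this
section, $C$ and $A_0$ depend only on $n$.

\subsection{Minimizers of the Green Energy}
Let $G$ be the Green function of $\bbs^n$, normalized by
\[
  -\Delta G(\cdot,y)=\delta_y-|\bbs^n|^{-1},\qquad\int_{\bbs^n}G(\cdot,y)=0.
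\]
It depends only on $\dist(x,y)$, tends to $+\infty$ on the diagonal, and
satisfies $-C\le G\le C\dist^{2-n}$. Choose $x_1,\dots,x_N$ minimizing
$\sum_{i\ne j}G(x_i,x_j)$, and define
\begin{equation}
  \Psi=\mu\sum_jG(\cdot,x_j),\qquad
  \psi_i=\Psi-\mu\,G(\cdot,x_i),\qquad u_i=\psi_i(x_i).
\end{equation}
By \eqref{rhomu},
\begin{equation}\label{lap}
  \Delta\Psi=\lambda-\mu\sum_j\delta_{x_j},\qquad
  \Delta\psi_i=\lambda-\frac\lambda N-\mu\sum_{j\ne i}\delta_{x_j}.
\end{equation}
By minimality, $x_i$ is a global minimum point of $\psi_i$.

Separation estimates of the type (i) below are well known; see
\cite{da78,cr19}. We include the proof for completeness.

\begin{prop}\label{green}
For all large $N$, the following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
  \item $\dist(x_i,x_j)\ge\rho$ for $i\ne j$.
  \item On $B(x_i,\rho/2)$, with $r=\dist(x_i,\cdot)$, we have
    $|\psi_i-u_i|\le Cr^2$ and $|\nabla\psi_i|\le Cr$.
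  \item $|u_i|\le C\rho^2$. Outside the balls $B(x_j,\rho/2)$, we have
    $|\Psi|\le C\rho^2$ and $|\nabla\Psi|\le C\rho$.
  \item The balls $B(x_i,A_0\rho)$ cover $\bbs^n$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) On $B(x_j,\rho)$ consider the radial function
\[
  H(r)=\int_r^\rho\frac{\mu-\lambda|B_t|}{|\partial B_t|}\,\di t.
\]
It is positive inside the ball, vanishes on the boundary, and satisfies
$\Delta H=\lambda-\mu\delta_{x_j}$. For $i\ne j$, the function
$\psi_i-H$ is superharmonic in the ball by \eqref{lap}. Hence
\[
  \psi_i-H\ge\min_{\partial B(x_j,\rho)}\psi_i\ge u_i
\]
throughout the ball. If $x_i$ belonged to the ball, we would get
$H(x_i)\le0$, which is false.

(ii) By (i), the function $\psi_i-u_i$ is smooth on $B(x_i,\rho)$. It
is nonnegative, vanishes at $x_i$, and has constant Laplacian in
$[0,\lambda]$. The Harnack inequality \cite[Thm.~8.17--8.18]{gt} gives
$\psi_i-u_i\le C\rho^2$ on $B(x_i,3\rho/4)$. Interior estimates then
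give $|\nabla^2\psi_i|\le C$ on $B(x_i,\rho/2)$. Since
$\nabla\psi_i(x_i)=0$, (ii) follows.

(iii) By (ii),
\begin{equation}\label{near}
  \Psi\le u_j+C\rho^2+C\mu\dist(x_j,\cdot)^{2-n}\quad\text{on }B(x_j,\rho/2).
\end{equation}
In particular, $\Psi\le u_j+C\rho^2$ on $\partial B(x_j,\rho/4)$. On the
other hand,
\begin{equation}\label{below}
  \Psi\ge u_i-C\mu\quad\text{on }\bbs^n\text{, for every }i.
\end{equation}
So $|u_i-u_j|\le C\rho^2$ for all $i,j$.

The function $\Psi$ is subharmonic on
$\Omega=\bbs^n\setminus\bigcup_jB(x_j,\rho/4)$. Thus
$\Psi\le u_i+C\rho^2$ on $\Omega$. Together with \eqref{near} and
$N\mu=\lambda|\bbs^n|$, this gives
\[
  0=\int_{\bbs^n}\Psi\le|\bbs^n|\,(u_i+C\rho^2)+CN\mu\rho^2
  \le|\bbs^n|\,u_i+C\rho^2.
\]
Also $u_i\le0$, because $\psi_i$ has mean zero. Hence $|u_i|\le C\rho^2$.
By \eqref{below}, it follows that $|\Psi|\le C\rho^2$ on $\Omega$. The
gradient bound now follows from interior estimates on balls of radius
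$\rho/4$ contained in $\Omega$.

(iv) Define
\begin{equation}\label{q}
  q(r)=\int_0^r\frac{|B_t|}{|\partial B_t|}\,\di t.
\end{equation}
As a radial function it satisfies $\Delta q=1$, and $q(r)\ge r^2/(2n)$
for $r\le\pi/2$. Suppose $B(y,t)\subset\Omega$ with $t\le\pi/2$. Then
$\Psi-\lambda q(\dist(y,\cdot))$ is harmonic on this ball. The maximum
principle gives $\lambda q(t)\le2\sup_\Omega|\Psi|$, and so
$t\le C\rho$.
\end{proof}

\subsection{The Metric away from the Net}\label{s32}
Fix a large number $L\ge9$ and set
\begin{equation}
  \sigma=\frac\rho{4L}.
\end{equation}
By Proposition \ref{green}, $X=\{x_1,\dots,x_N\}$ is a $(\sigma,A)$-net
with $A=4LA_0$ when $N$ is large. From now on $L$ is fixed and
$N\to\infty$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to this limit.
They may depend on $L$, but they are uniform in $i$.

We first make the potential radial near each $x_i$. On $B(x_i,\rho/2)$,
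write
\[
  \psi_i=u_i+\Big(\lambda-\frac\lambda N\Big)q(r)+h_i.
\]
By \eqref{lap}, \eqref{q} and Proposition \ref{green}\,(ii), the
function $h_i$ is harmonic, with $|h_i|\le Cr^2$ and
$|\nabla h_i|\le Cr$. With $\zeta$ as in Section \ref{s2}, put
\[
  \chi(r)=\zeta\bigg(\frac{\log(r/4\sigma)}{\log(L/3)}\bigg).
\]
Then $\chi=0$ for $r\le4\sigma$ and $\chi=1$ for $r\ge\rho/3$. Moreover,
$r|\chi'|+r^2|\chi''|\le C/\log L$. Define
\begin{equation}
  U=\begin{cases}
    -\Psi+(1-\chi)\,h_i&\text{on }B(x_i,\rho/2)\setminus\{x_i\},\\
    -\Psi&\text{elsewhere}.
  \end{cases}
\end{equation}
This function is smooth on $\bbs^n\setminus X$ and radial on each
$B(x_i,4\sigma)$. Outside the balls $B(x_i,\sigma)$, Proposition
\ref{green} gives
\begin{equation}\label{Uest}
  |\Delta U+\lambda|\le\frac{C}{\log L},\qquad
  U=O(\sigma^2),\qquad|\nabla U|=O(\sigma).
\end{equation}

For a constant $\ell>0$ to be fixed below, consider
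\begin{equation}\label{gout}
  g_{\rm out}=e^{-2U/(n-2)}\gamma+\ell^2e^{2U}\di\theta^2.
\end{equation}
Let $e_\theta$ be the unit vector along the circles. The formulas for
conformal changes and warped products \cite[1.159 and 9.106]{besse}
show that the Ricci tensor of $g_{\rm out}$ has no mixed components,
and that
\begin{align*}
  \Ric|_{T\bbs^n}&=(n-1)\gamma-\frac{n-1}{n-2}\,\di U\otimes\di U
     +\frac{\Delta U}{n-2}\,\gamma,\\
  \Ric(e_\theta,e_\theta)&=-e^{2U/(n-2)}\Delta U.
\end{align*}
Since $\lambda=n-2$, it follows from \eqref{Uest} that
\begin{equation}\label{ricout}
  |\Ric_{g_{\rm out}}-\lambda\,g_{\rm out}|\le\frac C{\log L}+o(1)
\end{equation}
outside the balls $B(x_i,\sigma)$, whatever the value of $\ell$.

\subsection{The Handles}\label{s33}
For $a>0$, define
\begin{equation}
  F_a(R)=1-\frac\lambda nR^2-aR^{2-n}.
\end{equation}
For every $b>0$, the Riemannian Schwarzschild--de Sitter metric
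\begin{equation}\label{sds}
  \frac{\di R^2}{F_a}+R^2g_S+b^2F_a\,\di\theta^2
\end{equation}
satisfies $\Ric=\lambda g$ wherever $F_a>0$. For small $p>0$, set
\begin{equation}\label{ab}
  a(p)=p^{n-2}\Big(1-\frac\lambda np^2\Big),\qquad
  b(p)=\frac{2p}{(n-2)(1-p^2)}.
\end{equation}
Then $F_{a(p)}(p)=0$ and $b(p)=2/F_{a(p)}'(p)$. So, for $a=a(p)$ and
$b=b(p)$, the metric \eqref{sds} closes up smoothly at $R=p$. For small
$R_0>p$, the region $\{p\le R\le R_0\}$ is a copy of
$\bbs^{n-1}\times D^2$.

We now match \eqref{gout} with \eqref{sds}. Define $a$, $p$ and $\ell$
by
\begin{equation}
  a=\frac{2\mu}{(n-2)|\bbs^{n-1}|},\qquad a(p)=a,\qquad\ell=b(p).
\end{equation}
Then $a=O(\sigma^n)$. Consequently $p$ and $\ell$ are
$O(\sigma^{n/(n-2)})=o(\sigma)$.

For functions of one variable on the annulus $\sigma\le r\le4\sigma$,
the notation $O(\sigma^j)$ will include the bounds $O(\sigma^{j-k})$ for
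the $k$-th derivatives, and likewise for $o(\sigma^j)$. For instance,
$F_a=1+O(\sigma^2)$.

\begin{lemma}\label{match}
On the annulus $\sigma\le r\le4\sigma$ around $x_i$, the function
$R=e^{-U/(n-2)}\sin r=r+O(\sigma^3)$ is a coordinate. There is a
constant $c_i=O(\sigma^2)$ such that
\begin{equation}
  g_{\rm out}=\frac{\di R^2}{P}+R^2g_S+\ell^2e^{2c_i}Q\,\di\theta^2,
\end{equation}
where both $P(R)$ and $Q(R)$ are equal to $F_a(R)+O(\sigma^4)$.
\end{lemma}

\begin{proof}
On $B(x_i,4\sigma)$, the function $U$ is radial and
$\Delta U=\mu\delta_{x_i}-\lambda$. Hence
\[
  U'(r)=\frac{\mu-\lambda|B_r|}{|\partial B_r|}
  =\frac{\mu}{|\bbs^{n-1}|}\,r^{1-n}-\frac\lambda n\,r+O(\sigma^3)
  =\frac12F_a'(r)+O(\sigma^3).
\]
By integration and \eqref{Uest},
\[
  U=c_i+\tfrac12\big(F_a(r)-1\big)+O(\sigma^4)
  \quad\text{with }c_i=O(\sigma^2).
\]
This gives $R=r+O(\sigma^3)$, and therefore
$F_a(r)=F_a(R)+O(\sigma^4)$. It also gives
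$Q=e^{2U-2c_i}=F_a(R)+O(\sigma^4)$.

The function $\sqrt P$ is the derivative of $R$ with respect to radial
arclength. Thus
\begin{align*}
  P=\Big(\cos r-\frac{U'\sin r}{n-2}\Big)^2
  &=1-r^2-\frac{rF_a'(r)}{n-2}+O(\sigma^4)\\
  &=1-r^2+\frac2n\,r^2-ar^{2-n}+O(\sigma^4)=F_a(R)+O(\sigma^4),
\end{align*}
where we used $\lambda=n-2$.
\end{proof}

\subsection{Proof of Theorem \ref{einstein}}\label{s34}

\textbf{Step 1:} We define $g$ and estimate its Ricci curvature. Choose
$p_i$ so that $b(p_i)=\ell e^{c_i}$, and put $a_i=a(p_i)$. Since
$c_i\to0$, \eqref{ab} shows that $p_i/p\to1$ and $a_i/a\to1$. By Lemma
\ref{match},
\begin{equation}\label{close}
  P=F_{a_i}+o(\sigma^2),\qquad Q=F_{a_i}+o(\sigma^2).
\end{equation}
Replace $P$ and $Q$ by
\[
  F_{a_i}+\zeta\Big(\frac R\sigma-2\Big)(P-F_{a_i})
  \qquad\text{and}\qquad
  F_{a_i}+\zeta\Big(\frac R\sigma-2\Big)(Q-F_{a_i}).
\]
The new metric equals $g_{\rm out}$ for $R\ge3\sigma$. For
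$R\le2\sigma$ it equals \eqref{sds} with the parameters $a(p_i)$ and
$b(p_i)$, and we continue it by \eqref{sds} down to $R=p_i$. Doing this
for every $i$, we obtain a smooth metric $g$ on a closed manifold.

Consider the transition region $2\sigma\le R\le3\sigma$. Multiply the
metric by $\sigma^{-2}$, and use the local coordinates $R/\sigma$ and
$b(p_i)\theta/\sigma$. Then both $g$ and \eqref{sds} converge smoothly
to the same flat metric. By \eqref{close}, they differ by $o(\sigma^2)$
in $C^2$. Scaling back, their Ricci tensors differ by $o(1)$. Together
with \eqref{ricout}, this shows that
\begin{equation}
  |\Ric_g-\lambda g|\le\frac C{\log L}+o(1)
\end{equation}
everywhere. The right side is at most $\varepsilon$ if we first choose
$L$, and then $N_0$, large enough.

\medskip
\textbf{Step 2:} We identify the manifold with $M_X$ and compare $g$
with $g_X$. Outside the balls $B(x_i,\sigma)$ we keep the given
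coordinates. There, by \eqref{Uest} and Lemma \ref{match},
\begin{equation}\label{bilip}
  \tfrac12\big(\gamma+\ell^2\di\theta^2\big)\le g\le2\big(\gamma+\ell^2\di\theta^2\big)
\end{equation}
for large $N$. Since $s\ge\sigma/2$ on this set and $\ell=o(\sigma)$,
we get $g\le2g_X$.

It remains to treat the handles $\{p_i\le R\le R(\sigma)\}$. Write
$F=F_{a_i}$, and let $t=\int_{p_i}^RF^{-1/2}$ be the distance from
$\{R=p_i\}$. Then
\[
  g=\di t^2+R^2g_S+\varphi^2\di\theta^2,\qquad\varphi=b(p_i)\sqrt F.
\]
Since $F$ is concave, $\di\varphi/\di t=F'(R)/F'(p_i)\le1$. Hence
$\varphi\le t$. Moreover, for large $N$,
\[
  1\ge F=\Big(1-\frac\lambda np_i^2\Big)\Big(1-\frac{p_i^{n-2}}{R^{n-2}}\Big)
  -\frac\lambda n\big(R^2-p_i^2\big)\ge\frac12\Big(1-\frac{p_i}R\Big).
\]
It follows that $R-p_i\le t\le2\sqrt2\,R$. In particular,
$\frac34\sigma\le t\le3\sigma$ at $r=\sigma$.

Near $r=\sigma$, the function $t$ is a smooth function of $r$ with
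derivative $1+o(1)$. So it extends to a diffeomorphism
\[
  [\sigma/2,\sigma]\to[0,t(\sigma)],\qquad r\mapsto t(r),
\]
with $0<t'\le10$ and $t=r-\sigma/2$ near $r=\sigma/2$. This identifies
the handle smoothly with the corresponding part of $M_X$, on which
$s=r-\sigma/2$. There we have $t'\le10$, $R\le2\sigma\le8\sin r$ and
$\varphi\le10s$. Hence $g\le100\,g_X$.\qed

\section{Extremality Problem}\label{s4}

\subsection{Proof of Theorem \ref{main}}
Let $X$ and $g$ be as constructed in Section \ref{s3}. By
\eqref{diffeo}, $M_X$ is the required connected sum. The metric
$(n-2)g$ satisfies Theorem \ref{main}\,(i), since $n-2\ge1$. As
$\Sigma((n-2)g)=\Sigma(g)/(n-2)$, it suffices to estimate $\Sigma(g)$.

\medskip
\textbf{Lower bound.} Let $g'$ be the metric given by Theorem
\ref{large}. We have $100\,g'\ge100\,g_X\ge g$ on a dense set, and so
$100\,g'\ge g$ everywhere. Therefore
\[
  \Sigma(g)\ge\frac{c(n,A)}{100\,\sigma^2}\ge c(m,\varepsilon)\,N^{2/(m-1)}.
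\]

\medskip
\textbf{Upper bound.} We use the following long neck estimate. It is
the case $F=TZ$ of \cite[Thm.~1.2]{cs26}; see \cite{ce20,cz24} for the
earlier results without foliations.

\begin{thm}\label{neck}
Let $Z$ be a compact, connected Riemannian spin $m$-manifold with
nonempty boundary and scalar curvature $k$. Let $\Phi\colon Z\to\bbs^m$
be a smooth map of nonzero degree that is locally constant near
$\partial Z$. If $k\ge\alpha^2m(m-1)$ for some $\alpha>\Lip(\Phi)$,
then $\dist(\supp(\di\Phi),\partial Z)\le\pi/(\alpha m)$.
\end{thm}

Let $g'\ge g$ be any smooth metric with $k_{g'}\ge\alpha^2m(m-1)$,
where $\alpha>0$. Choose $y\in\bbs^n$ at distance $\rho/2$ from $x_1$.
By Proposition \ref{green}\,(i), the closed ball $\bar B(y,\rho/4)$
stays at distance at least $\rho/4$ from $X$. So \eqref{bilip} holds
over this ball.

Let $Z$ be a finite connected cover of $\bar B(y,\rho/4)\times\bbs^1$
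whose circles have length at least $\rho$ for the product metric
$\gamma+\ell^2\di\theta^2$. For this metric, a ball of radius $\rho/8$
centered over $y$ is embedded in $Z$. Collapsing its complement gives a
smooth map $\Phi\colon Z\to\bbs^m$ of degree one with Lipschitz constant
at most $C/\rho$. By \eqref{bilip}, the lift of $g'$ to $Z$ satisfies
\[
  \Lip(\Phi)\le\frac{2C}{\rho},\qquad
  \dist(\supp(\di\Phi),\partial Z)\ge\frac\rho{16}.
\]
Theorem \ref{neck} now gives $\alpha\le\max\{2C,16\pi/m\}/\rho$. Hence
\[
  \Sigma(g)\le C(m)\,\rho^{-2}\le C(m)\,N^{2/(m-1)}.
\]
This completes the proof of Theorem \ref{main}.\qed

\subsection{Proof of Corollary \ref{cor}}
Apply Theorem \ref{main} with $\varepsilon=\frac14$. Since $m\ge4$, we
have
\[
  0<2\Ric_g\le\tfrac52\,g<3g\le k_g\,g,\qquad k_g\le\tfrac54\,m.
\]
For large $N$, we have $\Sigma(g)>\frac54m\Lambda^2$. So there is a
metric $g''\ge g$ with $\min k_{g''}>\Lambda^2\max k_g$. The metric
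$g'=\Lambda g''$ has the required properties. In particular, $g$ is
neither length-extremal nor area-extremal.\qed

\end{document}
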